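\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\sm}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4\end{smallmatrix}\right)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks

\begin{document}

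\title{A short proof of mock and quantum modularity for the eta-theta catalog}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2016, Folsom, Garthwaite, Kang, Swisher and Treneer attached a catalog of
functions $V_{mn}$ to Lemke Oliver's eta-theta functions, and showed that they
are both mock modular and quantum modular. We give a short proof which treats
the whole catalog at once and assumes only classical facts about theta
functions. The main point is that the completion of $V_{mn}$ is zero on the
quantum set, which we deduce from a telescoping sum. The transformation laws in
the upper half-plane and on the rationals then come from one change of variable.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Write $e(u):=e^{2\pi i u}$ and $\zeta_N:=e(1/N)$, and for $\tau$ in the upper
half-plane $\H$ put $q:=e(\tau)$ and $y:=\im\tau$. By an identity of Jacobi,
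Dedekind's function $\eta(\tau):=q^{1/24}\prod_{r\ge1}(1-q^r)$ satisfies
\[
\eta(8\tau)^3=\sum_{r\ge1}\leg{-4}{r}r\,q^{r^2}.
\]
Lemke Oliver \cite{LO} found all the \emph{eta-theta functions}, that is, the
eta-quotients which have a theta expansion of this kind. Six of them,
$E_1,\dots,E_6$, have weight $3/2$. Theta functions of weight $3/2$ also occur
as the shadows of the mock modular forms which come from Zwegers' function $\mu$
\cite{Zw}. Folsom, Garthwaite, Kang, Swisher and Treneer \cite{FGKST} brought
these two facts together. They chose specializations $V_{mn}$ of $\mu$ with
shadow $E_m$ and with an eta-theta function of weight $1/2$ as denominator, and
proved that these are also quantum modular forms in the sense of Zagier
\cite{Za}. Our purpose is to give a simpler proof of their two theorems.

The catalog can be described by one formula. Let $T:=\{1,\dots,6\}$ and
$T':=T\cup\{4',4''\}$, and consider the constants
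\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|ccccccc|}\hline
m&1&2&3&4'&4''&5&6\\ \hline
\alpha&\frac14&\frac14&\frac13&\frac1{12}&\frac5{12}&\frac16&\frac13\\
\beta&\frac12&0&\frac12&0&0&\frac12&0\\ \hline
\ell_m&2&1&2&1&1&2&1\\
a_m&8&8&3&24&24&12&3\\
b_m&4&4&6&12&12&6&6\\
c_m&8&8&6&24&24&12&6\\ \hline
\end{array}
\]
Put $\lambda:=\alpha-\frac12$. Let $\bv_1,\dots,\bv_8$ be the row vectors
\[
(\tfrac12,0),\ (\tfrac12,-\tfrac12),\ (\tfrac13,0),\ (\tfrac13,-\tfrac12),\
(\tfrac14,0),\ (\tfrac14,-\tfrac12),\ (\tfrac16,0),\ (\tfrac16,-\tfrac12),
\]
and let $\bu_{mn}:=\bv_n+(\lambda,\beta)$. The pair $(m,n)$ is \emph{admissible}
if $\bu_{mn}\ne(0,0)$. Writing $(s,t)_\tau:=s\tau+t$, we then have
\begin{equation}\label{V}
V_{mn}(\tau):=i\,e(\beta/2)\,q^{-\lambda^2/2}\,
\mu\big((\bu_{mn})_\tau,(\bv_n)_\tau;\tau\big).
\end{equation}
The pairs $(4,n)$ are also admissible, with $V_{4n}:=V_{4'n}+V_{4''n}$.
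Throughout, formulas containing $\alpha,\beta,\lambda$ refer to $m\neq4$. The
constants, groups, sets and multipliers with index $4$ are those shared by $4'$
and $4''$.

Let $N_{mn}$ be the least common denominator of $\lambda$ and the first entry of
$\bv_n$. The group $A_{mn}$ consists of the $\gamma=\sm abcd\in\SL_2(\Z)$ with
$a\equiv d\equiv1$ and $b\equiv0\pmod{N_{mn}}$, where $c$ is also required to be
even if $m\in\{1,3,5\}$ or $n$ is even. These congruences give
\begin{equation}\label{fix}
\bu_{mn}\gamma\equiv\bu_{mn},\qquad \bv_n\gamma\equiv\bv_n\pmod{\Z^2}.
\end{equation}
Hence $(K,L):=(\lambda,\beta)\gamma-(\lambda,\beta)$ lies in $\Z^2$. With $\psi$
the multiplier of $\eta$, we set
\begin{equation}\label{chi}
\chi_m(\gamma):=\psi(\gamma)^{-3}(-1)^{K+L}\,
e\Big(\frac{\beta K-(\lambda+K)L}{2}\Big).
\end{equation}
These are the groups and multipliers of \cite{FGKST}; see the Appendix.

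\begin{theorem}[{\cite[Theorem 1.1]{FGKST}}]\label{mock}
Let $(m,n)$ be admissible, with $m\in T'$. Then $V_{mn}$ is the holomorphic part
of a harmonic Maass form $\widehat V_{mn}$ of weight $1/2$ such that
\begin{equation}\label{hatlaw}
\widehat V_{mn}(\gamma\tau)=\chi_m(\gamma)(c\tau+d)^{\frac12}\widehat V_{mn}(\tau)
\qquad(\gamma\in A_{mn}).
\end{equation}
If $m\in T$, its shadow is $\frac{\sqrt2}{c_m}E_m(2\tau/c_m^2)$.
\end{theorem}

The second theorem concerns sets $S_{mn}\subset\Q$, listed in the Appendix, and
the groups
\[
G_{mn}:=\left\langle M_{\ell_{mn}},\sm1{\kappa_{mn}b_m}01\right\rangle
\subseteq A_{mn}\cap A_{m1}.
\]
Here $M_r:=\sm10r1$, $\kappa_{mn}:=\lcm(2,N_{mn})/b_m$, $\ell_{m1}:=\ell_m$, and
$\ell_{mn}:=2$ for $n\ne1$.

Since \eqref{V} has no meaning for real $\tau$, we recall how $V_{mn}$ is
evaluated at a reduced fraction $x=h/k$, $k>0$. In \cite[Section 4]{FGKST} it is
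written as a multiple of the universal mock theta function $g_2$ plus infinite
products. On $S_{mn}$ the products are given the value $0$ and the series $g_2$
terminates. With $p:=e(x/2)$, $X_0:=e\big(\frac{\alpha x+\beta}2\big)$ and
$(X;p)_r:=\prod_{j=0}^{r-1}(1-Xp^j)$, the resulting value is
\begin{equation}\label{value}
V_{mn}(x):=-e\Big(-\frac{\alpha^2x}{2}\Big)X_0F(X_0),\qquad
F(X):=\sum_{r=0}^{k-1}\frac{(-p;p)_r\,p^{r(r+1)/2}}{(X;p)_{r+1}(p/X;p)_{r+1}}.
\end{equation}
We use the same values. They make sense on the set
\[
Q_m:=\{h/k:\ h\text{ odd},\ h\alpha+k\beta\notin\Z\},
\]
which contains every $S_{mn}$. Square roots are principal, except that for real
$x$ we take $(cx+d)^{1/2}$ to be the limit from $\H$. This is again the
principal value when $c>0$.

\begin{theorem}[{cf.\ \cite[Theorem 1.2]{FGKST}}]\label{quantum}
Let $(m,n)$ be admissible, with $m\in T$. If $\gamma\in A_{mn}\cap A_{m1}$,
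$x\in\H\cup Q_m$ and $cx+d\ne0$, then
\begin{equation}\label{law}
V_{mn}(x)-\chi_m(\gamma)^{-1}(cx+d)^{-\frac12}V_{mn}(\gamma x)
=-\frac i{c_m}\int_{d/c}^{i\infty}\frac{E_m(2z/c_m^2)}{\sqrt{-i(z+x)}}\,dz.
\end{equation}
The right side is read as $0$ if $c=0$, and otherwise is real analytic on
$\R\setminus\{-d/c\}$. Thus $V_{mn}$ is a quantum modular form of weight $1/2$ on
$S_{mn}$ for $G_{mn}$. As special cases, the following hold on $\H\cup Q_m$.

\smallskip\noindent\textnormal{(i)} If $x\ne-\frac12$, then
\[
V_{mn}(x)+\zeta_4^{\ell_m}(2x+1)^{-\frac12}V_{mn}(M_2x)
=-\frac i{c_m}\int_{1/2}^{i\infty}\frac{E_m(2z/c_m^2)}{\sqrt{-i(z+x)}}\,dz.
\]
\textnormal{(ii)} If $m\in\{2,4,6\}$ and $x\ne-1$, then
\[
V_{m1}(x)-\zeta_8^{-1}(x+1)^{-\frac12}V_{m1}(M_1x)
=-\frac i{c_m}\int_{1}^{i\infty}\frac{E_m(2z/c_m^2)}{\sqrt{-i(z+x)}}\,dz.
\]
\textnormal{(iii)} We have
$V_{mn}(x)=\zeta_{a_m}^{\kappa_{mn}}V_{mn}(x+\kappa_{mn}b_m)$.
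\end{theorem}

The proof of the second theorem in \cite{FGKST} makes no use of the first. For
$n=1$ it passes twice through $\tau\mapsto-1/\tau$, and converts twelve
expressions in Mordell integrals into period integrals, for which a formula of
Zwegers has to be extended. For $n\ne1$ it transforms the theta quotients
$V_{mn}-V_{m1}$ case by case. It reaches the rationals through an identity of
Kang \cite{Kang}. Arnold-Roksandich, Diaz, Ellefsen and Swisher \cite{ADES} later
extended the case $n=1$ to an infinite family with the same tools.

We need none of these steps. Instead we prove the following identity, whose
right-hand member is the negative of the non-holomorphic part of
$\widehat V_{mn}$.

\begin{proposition}\label{key}
For $x=h/k\in Q_m$, we have that
\[
V_{mn}(x)=\frac1{1-e(-h\alpha-k\beta)}\sum_{j=0}^{k-1}(-1)^j
e\Big(-j\beta-\frac{(j+\alpha)^2x}2\Big)=-V_m^-(x),
\]
where $V_m^-$ is the Eichler integral defined in \eqref{Vminus}.
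\end{proposition}

Thus \eqref{hatlaw} remains true on $Q_m$, where it reads $0=0$, and
Theorem~\ref{quantum} follows from a change of variable in $V_m^-$.

\begin{example}
By Proposition \ref{key}, the integral in part (i) for $m=1$ and $x=1/3$ is
\[
-\frac i8\int_{1/2}^{i\infty}\frac{E_1(z/32)\,dz}{\sqrt{-i(z+\frac13)}}
=\frac1{1-i}\bigg(\sum_{j=0}^2\zeta_{96}^{-(4j+1)^2}
-\sqrt{\tfrac35}\sum_{j=0}^4\zeta_{160}^{-(4j+1)^2}\bigg)
\approx0.05461+0.00825i,
\]
in agreement with the value found in \cite{FGKST}.
\end{example}

Several of the ideas involved have a history. The use of a non-holomorphic
Eichler integral at rational points, and the change of variable in it, are due
to Lawrence and Zagier \cite{LZ}; see also \cite{BR1}. The functional equation
of $g_2$ behind Proposition \ref{key} is well known inside the unit disk (see
\cite{GM,Mo}). Iterating such an equation to produce a partial theta function is
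a heuristic used by Mortenson \cite{Mo}; at a root of unity the iteration closes
up and becomes exact. Partial theta functions also appear when $g_2$ is studied
outside the disk \cite{BFR}. Lovejoy, Osburn and Storzer \cite{LOS} have recently
proved identities of the same shape as Proposition \ref{key} for other series,
using Bailey pairs.

A different route to quantum modular forms is by radial limits, as in the work of
Choi, Lim and Rhoades \cite{CLR} and, for $g_2$, of Bringmann and Rolen
\cite{BR2}. Our proof of Theorem \ref{quantum} takes no limit of $V_{mn}$. The
following supplement, in the spirit of \cite{CLR}, explains what the values
\eqref{value} mean analytically.

\begin{proposition}\label{limits}
Let $x\in Q_m$. As $y\to0^+$, either $V_{mn}(x+iy)\to V_{mn}(x)$ or
$|V_{mn}(x+iy)|\to\infty$. The first alternative always holds when $n=1$. The
second holds for $V_{17}$ at $x=\frac12\in S_{17}$.
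\end{proposition}

So \eqref{value} is the radial limit wherever a finite limit exists, and it is
always the limit after the modular form $V_{mn}-V_{m1}$ has been subtracted. The
last assertion shows that, for $n\neq1$, the theorem of \cite{FGKST} cannot in
general be read as a statement about limits of $V_{mn}$ itself.

\section{Preliminaries for Theorems \ref{mock} and \ref{quantum}}

For $\gamma=\sm abcd\in\SL_2(\Z)$ we abbreviate $J:=c\tau+d$.

\subsection{Classical theta functions}
The multiplier $\psi$ is defined by
$\eta(\gamma\tau)=\psi(\gamma)J^{1/2}\eta(\tau)$. From
$\eta(\tau+1)=\zeta_{24}\eta(\tau)$ and $\eta(-1/\tau)=\sqrt{-i\tau}\,\eta(\tau)$
we get $\psi\sm1r01=\zeta_{24}^r$ and $\psi(M_r)=\zeta_{24}^{-r}$. Jacobi's
function
\[
\vartheta(z)=\vartheta(z;\tau):=\sum_{\nu\in\frac12+\Z}q^{\nu^2/2}e\big(\nu(z+\tfrac12)\big)
\]
is odd and vanishes exactly on $\Lambda:=\Z\tau+\Z$. For $K,L\in\Z$ it satisfies
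(see \cite[Chapter 10]{Rad})
\[
\vartheta(z+K\tau+L)=(-1)^{K+L}e\big(-\tfrac{K^2\tau}2-Kz\big)\vartheta(z),\qquad
\vartheta\big(\tfrac zJ;\gamma\tau\big)
=\psi(\gamma)^3J^{\frac12}e\big(\tfrac{cz^2}{2J}\big)\vartheta(z;\tau).
\]
For any $\bw=(w_1,w_2)\in\R^2$ we use the normalization familiar from Siegel
functions, $\Theta_\bw(\tau):=e(w_1\bw_\tau/2)\,\vartheta(\bw_\tau;\tau)$. The two
laws become
\begin{equation}\label{Theta}
\Theta_{\bw+(K,L)}=(-1)^{K+L}e\Big(\frac{(w_1+K)L-w_2K}2\Big)\Theta_\bw,\qquad
\Theta_\bw(\gamma\tau)=\psi(\gamma)^3J^{\frac12}\Theta_{\bw\gamma}(\tau).
\end{equation}
For the second, note that $z=(\bw\gamma)_\tau$ satisfies $\bw_{\gamma\tau}=z/J$
and $w_1+cz=(aw_1+cw_2)J$.

\subsection{Work of Lemke Oliver}
We need only the series $E_m(\tau)=\sum_{r\ge1}\epsilon_m(r)\,r\,q^{r^2}$, in
which $\epsilon_1(r),\dots,\epsilon_6(r)$ are
\[
\leg{-4}r,\quad\leg{-2}r,\quad\leg r3,\quad\leg{-6}r,\quad\leg r{12},\quad
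2\leg r{12}-\leg r3.
\]
Define
\[
t_j(\tau):=(-1)^je\Big(-j\beta-\frac{(j+\alpha)^2\tau}2\Big),\qquad
\theta_m(z):=\sum_{j\in\Z}(j+\alpha)\,t_j(-z),\qquad
\theta_4:=\theta_{4'}+\theta_{4''}.
\]
These series have real coefficients, and putting $r=\frac{c_m}2|j+\alpha|$ shows
that
\begin{equation}\label{Etheta}
E_m(2z/c_m^2)=\tfrac{c_m}2\,\theta_m(z)\qquad(m\in T).
\end{equation}
It is classical that $\sum_{r\in s+\Z}r\,e(rt+r^2z/2)$ is a cusp form of weight
$3/2$ for all $s,t\in\Q$ (see \cite[\S2]{Sh} or \cite[Proposition 1.15]{Zw}).
Hence $\theta_m$ decays exponentially at every cusp. Our integrals, taken along
geodesics, therefore converge at rational endpoints, and Cauchy's theorem applies
to triangles with vertices at cusps. For $\tau\in\H\cup\Q$ we set
\begin{equation}\label{Vminus}
V_m^-(\tau):=\frac i2\int_{-\overline\tau}^{i\infty}
\frac{\theta_m(z)}{\sqrt{-i(z+\tau)}}\,dz.
\end{equation}
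For $s>\im\tau$, termwise integration along $z=-\tau+it$ gives
\begin{equation}\label{termwise}
\frac i2\int_{-\tau+is}^{i\infty}\frac{\theta_m(z)\,dz}{\sqrt{-i(z+\tau)}}
=-\frac12\sum_{j\in\Z}\phi_j(s)\,t_j(\tau),\qquad
\phi_j(s):=\sgn(j+\alpha)-\erf\big((j+\alpha)\sqrt{\pi s}\big),
\end{equation}
where $\erf(t):=\frac2{\sqrt\pi}\int_0^te^{-r^2}dr$.

\subsection{Work of Zwegers}
For $u,v\notin\Lambda$, Zwegers' functions are
\begin{align*}
\mu(u,v;\tau)&:=\frac{e(u/2)}{\vartheta(v)}\sum_{j\in\Z}
\frac{(-1)^jq^{j(j+1)/2}e(jv)}{1-e(u)q^j},\\
R(z;\tau)&:=\sum_{\nu\in\frac12+\Z}
\Big(\sgn\nu-\erf\big((\nu+\tfrac{\im z}y)\sqrt{2\pi y}\big)\Big)
(-1)^{\nu-\frac12}q^{-\nu^2/2}e(-\nu z),
\end{align*}
and $\widehat\mu(u,v;\tau):=\mu(u,v;\tau)+\frac i2R(u-v;\tau)$. The next lemma is
a form of \cite[Theorem 1.11]{Zw}. We include a proof to keep the paper
self-contained. Its ingredients are all in \cite[Chapter 1]{Zw}; we only arrange
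them so that the Mordell integral is not needed.

\begin{lemma}[Zwegers]\label{P}
The function $P(u,v;\tau):=\vartheta(u-v;\tau)\,\widehat\mu(u,v;\tau)$ is
$\Lambda$-periodic in $u$ and in $v$, and
$P(u/J,v/J;\gamma\tau)=J\,P(u,v;\tau)$ for all $\gamma\in\SL_2(\Z)$.
\end{lemma}

\begin{proof}
Put $z=u-v$. Each of $\vartheta(z)$, $\mu(u,v)$ and $R(z)$ changes sign when $1$
is added to $u$ or to $v$, and is unchanged when $\tau$ is added to both. Shifting
the summation index by one also gives
\begin{align*}
\mu(u,v)+e(-z-\tfrac\tau2)\mu(u+\tau,v)
&=-\frac{e(-u/2)}{\vartheta(v)}\sum_{j\in\Z}(-1)^jq^{j(j-1)/2}e(jv)
=-i\,e(-\tfrac z2-\tfrac\tau8),\\
R(z)+e(-z-\tfrac\tau2)R(z+\tau)&=2\,e(-\tfrac z2-\tfrac\tau8),
\end{align*}
where in the second line only $\nu=\frac12$ survives. So
$\widehat\mu(u+\tau,v)=-e(z+\frac\tau2)\widehat\mu(u,v)$, and $P$ is periodic.

Now fix $v$, and consider the periodic function
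$D(u):=J^{-1}P(u/J,v/J;\gamma\tau)-P(u,v;\tau)$. Write $z=\bw_\tau$ with
$\bw\in\R^2$. Termwise differentiation gives
$\partial R/\partial\overline z=\sqrt{2/y}\,e^{-2\pi w_1^2y}\,\overline{\vartheta(z)}$,
so that
\[
\frac{\partial P}{\partial\overline u}=\frac i{\sqrt{2y}}\,|\Theta_\bw(\tau)|^2 .
\]
By \eqref{Theta}, the right side is multiplied by $|J|^2$ when $(z,\tau)$ is
replaced by $(z/J,\gamma\tau)$. Hence $D$ is holomorphic off $\Lambda$. Since
$P=\frac1{2\pi iu}+O(1)$ near $u=0$, the singularities of $D$ are removable. Thus
$D$ is constant by Liouville's theorem, and $D(v)=0$ because $\vartheta(0)=0$.
\end{proof}

For $\bu,\bv\in\Q^2\setminus\Z^2$ with $\bw:=\bu-\bv\notin\Z^2$, let
$Z_{\bu,\bv}(\tau):=P(\bu_\tau,\bv_\tau;\tau)/\Theta_\bw(\tau)$. By Lemma \ref{P}
and \eqref{Theta},
\begin{equation}\label{Zlaw}
Z_{\bu,\bv}(\gamma\tau)=\psi(\gamma)^{-3}J^{\frac12}Z_{\bu\gamma,\bv\gamma}(\tau)
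\qquad(\gamma\in\SL_2(\Z)).
\end{equation}
Written out, $e(w_1w_2/2)Z_{\bu,\bv}(\tau)$ equals
\begin{equation}\label{Zexp}
q^{-w_1^2/2}\mu(\bu_\tau,\bv_\tau;\tau)+\frac i2\sum_{\nu\in\frac12+\Z}
\Big(\sgn\nu-\erf\big((\nu+w_1)\sqrt{2\pi y}\big)\Big)
(-1)^{\nu-\frac12}e(-\nu w_2)\,q^{-(\nu+w_1)^2/2}.
\end{equation}
Replacing $\sgn\nu$ by $\sgn(\nu+w_1)$ changes the sum by finitely many powers of
$q$, and what remains is exponentially small, since $|\sgn t-\erf t|\le e^{-t^2}$.
Therefore, for some $N\in\mathbb N$ and $\delta>0$,
\begin{equation}\label{growth}
Z_{\bu,\bv}(\tau)=f(q^{1/N})+O(e^{-\delta y})\quad(y\to\infty),
\qquad\text{with $f$ meromorphic at $0$.}
\end{equation}

\section{Mock modularity of the $V_{mn}$}

A harmonic Maass form of weight $1/2$ \cite{BF} is a smooth function on $\H$ which
satisfies a law such as \eqref{hatlaw}, has an expansion such as \eqref{growth} at
every cusp, and is annihilated by $\Delta_{1/2}=-\xi_{3/2}\xi_{1/2}$. Here
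$\xi_\kappa f:=2iy^\kappa\,\overline{\partial f/\partial\overline\tau}$. Its image
under $\xi_{1/2}$ is the shadow.

\begin{proof}[Proof of Theorem \ref{mock}]
First let $m\neq4$, and define $\widehat V_{mn}$ by replacing $\mu$ with
$\widehat\mu$ in \eqref{V}. This is a constant multiple of $Z_{\bu_{mn},\bv_n}$,
for which $\bw=(\lambda,\beta)$. Let $\gamma\in A_{mn}$. By \eqref{fix} and Lemma
\ref{P}, passing from $(\bu_{mn},\bv_n)$ to $(\bu_{mn}\gamma,\bv_n\gamma)$ leaves
the numerator of $Z$ unchanged, while the denominator becomes
$\Theta_{\bw+(K,L)}$. So \eqref{Zlaw} and \eqref{Theta} give \eqref{hatlaw}. The
condition at the cusps follows from \eqref{Zlaw} and \eqref{growth}.

Next put $\nu=j+\frac12$ in \eqref{Zexp}. Then $\nu+\lambda=j+\alpha$, which has
the sign of $\nu$ because $0<\alpha<1$. Comparing with \eqref{termwise} for
$s=2y$, we find that
\begin{equation}\label{split}
\widehat V_{mn}(\tau)=V_{mn}(\tau)-\frac12\sum_{j\in\Z}\phi_j(2y)\,t_j(\tau)
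=V_{mn}(\tau)+V_m^-(\tau).
\end{equation}
The $\phi_j$ are incomplete gamma functions, so $V_{mn}$ is the holomorphic part.
By \eqref{Vminus},
\begin{equation}\label{dbar}
\frac{\partial\widehat V_{mn}}{\partial\overline\tau}
=\frac{i\,\theta_m(-\overline\tau)}{2\sqrt{2y}}.
\end{equation}
Hence $\xi_{1/2}\widehat V_{mn}=\theta_m/\sqrt2$. This is holomorphic, so
$\widehat V_{mn}$ is harmonic, and \eqref{Etheta} identifies the shadow.

The case $m=4$ follows by addition once we know that $\chi_{4'}=\chi_{4''}$. The
vector $(K,L)$ for $4'$ is five times that for $4''$, so the signs in \eqref{chi}
agree. The last factors are $e(-25ab/288)$ and $e(-ab/288)$, which agree because
$12\mid b$.
\end{proof}

\section{Quantum sets}

\subsection{The sets $Q_m$}\label{sets}
Let $x=h/k\in Q_m$ and put $\rho:=e(-h\alpha-k\beta)\ne1$. Then $p^k=-1$ and
$X_0^{2k}=\rho^{-1}$. So $X_0$ is not a power of $p$, and no denominator in
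\eqref{value} vanishes.

The two conditions defining $Q_m$ say that $\bv_1\binom hk$ and
$\bu_{m1}\binom hk$ are not integers. A matrix $\gamma$ acts on reduced fractions
by $\binom hk\mapsto\pm\gamma\binom hk$. By \eqref{fix}, the group $A_{m1}$
therefore maps $Q_m$ into $Q_m\cup\{\infty\}$.

\subsection{Proof of Proposition \ref{key}}

\begin{lemma}\label{tele}
If $p^k=-1$, then the rational function $F$ in \eqref{value} is odd and satisfies
\[
XF(X)+X^{-1}F(pX)=-1.
\]
\end{lemma}

\begin{proof}
Let $f_r(X)$ be the $r$th summand of $F(X)$, and let
\[
C_r:=\frac{(-p;p)_r\,p^{r(r+1)/2}}{(pX;p)_r(p/X;p)_r}.
\]
With $s=p^{r+1}$, we have that
\[
Xf_r(X)+X^{-1}f_r(pX)
=\frac{C_r}{1-X}\Big(\frac X{1-s/X}-\frac1{1-sX}\Big)
=C_r\Big(\frac{s(1+s)}{(1-sX)(1-s/X)}-1\Big)=C_{r+1}-C_r .
\]
Summing over $0\le r<k$ gives the equation, since $C_0=1$ and $C_k=0$. It follows
that $D(X):=F(X)+F(-X)$ satisfies $D(pX)=-X^2D(X)$. Comparing orders at $X=0$
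forces $D=0$.
\end{proof}

\begin{remark}
The vanishing identities of \cite[Corollary 1.3]{FGKST}, derived there from quantum
modularity, are instances of $F(X)+F(-X)=0$.
\end{remark}

\begin{proof}[Proof of Proposition \ref{key}]
Write $t_j=t_j(x)$ and $X_j=p^jX_0$. From the definition of $t_j$, and because $h$
is odd,
\[
t_{j+1}=-\frac{t_j}{pX_j^2},\qquad t_{j+k}=\rho\,t_j,\qquad X_{j+k}=-X_j .
\]
Put $W_j:=-t_jX_jF(X_j)$, so that $W_0=V_{mn}(x)$. Lemma \ref{tele} says that
\[
W_j-W_{j+1}=t_j,\qquad W_{j+k}=\rho\,W_j .
\]
Hence $(1-\rho)W_0=\sum_{j=0}^{k-1}t_j$, which is the first equality.

For the second, \eqref{termwise} gives
$V_m^-(x)=-\frac12\lim_{s\to0^+}\sum_j\phi_j(s)t_j$. Using $t_{j+k}=\rho t_j$
again,
\[
(1-\rho)\sum_{j\in\Z}\phi_j(s)t_j
=\sum_{j\in\Z}\big(\phi_j(s)-\phi_{j-k}(s)\big)t_j
=2\sum_{j=0}^{k-1}t_j-\sum_{j\in\Z}\omega_jt_j,\qquad
\omega_j:=2\sqrt s\int_{j+\alpha-k}^{j+\alpha}e^{-\pi sr^2}dr .
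\]
As $j$ runs through $\Z$, the numbers $\omega_j$ rise from $0$ to at most
$2k\sqrt s$ and then fall back to $0$. Since the $W_j$ are bounded,
\[
\sum_j\omega_jt_j=\sum_j(\omega_j-\omega_{j-1})W_j=O(\sqrt s).
\]
Letting $s\to0^+$ completes the proof. By addition, $V_{4n}(x)=-V_4^-(x)$ as well.
\end{proof}

\section{Quantum modularity of the $V_{mn}$}

As in \cite{FGKST}, a function is quantum modular of weight $1/2$ on a set $S$ for
a group $G$ if it is defined at the finite points of $GS$, and if for each
$\gamma\in G$ the difference on the left of \eqref{law} extends from $S$ to a real
analytic function on $\R\setminus\{-d/c\}$.

\subsection{Proof of Theorem \ref{quantum}}
Let $\gamma\in A_{mn}\cap A_{m1}$ and $x\in\H\cup Q_m$, with $cx+d\ne0$. Then
\begin{equation}\label{both}
(V_{mn}+V_m^-)(\gamma x)=\chi_m(\gamma)(cx+d)^{\frac12}(V_{mn}+V_m^-)(x).
\end{equation}
Indeed, on $\H$ this is \eqref{hatlaw} with \eqref{split}. If $x\in Q_m$, then
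$\gamma x\in Q_m$ by Section \ref{sets}, and both sides vanish by
Proposition~\ref{key}.

It remains to transform $V_m^-$. Put $z^*:=-\gamma(-z)$. Differentiating
\eqref{hatlaw} with respect to $\overline\tau$, using \eqref{dbar} and setting
$z=-\overline\tau$, we get
$\theta_m(z^*)=\chi_m(\gamma)(d-cz)^{3/2}\theta_m(z)$. We also have
\[
dz^*=\frac{dz}{(d-cz)^2},\qquad
\sqrt{-i(z^*+\gamma x)}=\frac{\sqrt{-i(z+x)}}{(d-cz)^{\frac12}(cx+d)^{\frac12}} .
\]
The two sides of the last formula have the same nonzero square and are positive at
$z=-\overline x$. So they agree for $z,x\in\H$, and then for real $x$ by
continuity. Taking $z^*$ as the variable of integration in $V_m^-(\gamma x)$ now
gives
\[
V_m^-(\gamma x)=\chi_m(\gamma)(cx+d)^{\frac12}\cdot\frac i2
\int_{-\overline x}^{d/c}\frac{\theta_m(z)\,dz}{\sqrt{-i(z+x)}},
\]
where $d/c$ means $i\infty$ if $c=0$. By \eqref{both}, the left side of \eqref{law}
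therefore equals
\[
\frac i2\bigg(\int_{-\overline x}^{d/c}-\int_{-\overline x}^{i\infty}\bigg)
\frac{\theta_m(z)\,dz}{\sqrt{-i(z+x)}}
=-\frac i2\int_{d/c}^{i\infty}\frac{\theta_m(z)\,dz}{\sqrt{-i(z+x)}} .
\]
With \eqref{Etheta}, this is \eqref{law}. For $c\ne0$ the function $\theta_m$ is
absolutely integrable along $z=\frac dc+it$, $t>0$. So the integral is holomorphic
in $x$ off the ray $-\frac dc-i[0,\infty)$, and in particular real analytic on
$\R\setminus\{-\frac dc\}$.

Finally we evaluate \eqref{chi}. For $\gamma=M_r$ we have $(K,L)=(r\beta,0)$, and
for $\gamma=\sm1B01$ we have $(K,L)=(0,\lambda B)$. Hence
\[
\chi_m(M_r)=\zeta_8^r(-1)^{r\beta}e(r\beta^2/2),\qquad
\chi_m\sm1B01=e(-\alpha^2B/2).
\]
If $\beta=\frac12$, then $\chi_m(M_2)=1$. If $\beta=0$, then $\chi_m(M_2)=i$ and
$\chi_m(M_1)=\zeta_8$. This gives (i) and (ii). Part (iii) follows because
$\alpha^2b_m/2\equiv1/a_m\pmod1$ in each column of the table. \qed

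\subsection{Proof of Proposition \ref{limits}}
By dominated convergence and Proposition \ref{key},
\[
V_m^-(x+iy)=-\frac12\int_y^\infty\frac{\theta_m(-x+it)}{\sqrt{t+y}}\,dt
\longrightarrow V_m^-(x)=-V_{mn}(x).
\]
So we must show that $\widehat V_{mn}(x+iy)$ tends to $0$ or to $\infty$. Choose
$\gamma=\sm hbkd\in\SL_2(\Z)$. Then $x+iy=\gamma\tau'$ with
$\tau'=-\frac dk+\frac i{k^2y}$, and \eqref{Zlaw} and \eqref{growth} give
\[
\widehat V_{mn}(x+iy)=y^{-\frac12}\Big(f\big(e(\tau'/N)\big)+O(e^{-\delta/y})\Big)
\]
for some $\delta>0$ and some $f$ meromorphic at $0$. This tends to $0$ if $f(0)=0$,
and to $\infty$ otherwise.

Let $n=1$; we may assume that $m\neq4$. Integer shifts of $\bu$ and $\bv$ do not
change $|Z_{\bu,\bv}|$. Since $x\in Q_m$, we may thus take the first entries of
$\bu_{m1}\gamma$ and $\bv_1\gamma$ to be $s\in(0,1)$ and $\frac12$. Then
$|w_1|<\frac12$, so the sum over $\nu$ in \eqref{Zexp} is exponentially small. In
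the other term of \eqref{Zexp}, the factor $q^{-w_1^2/2}e(u/2)/\vartheta(v)$ has
order $s-\frac{s^2}2$ in $q$. The $j$th summand of $\mu$ has order at least $0$ for
$j\ge0$, and order $\frac{j^2}2-s$ for $j<0$. The total order is at least
$\min\big(s-\frac{s^2}2,\frac{1-s^2}2\big)>0$, so $f(0)=0$.

Lastly, \eqref{V} gives $V_{17}(\tau)\sim q^{-1/32}$ as $\im\tau\to\infty$. Since
$M_2\in A_{17}$ sends $\infty$ to $\frac12$, \eqref{hatlaw} shows that
$\widehat V_{17}(\frac12+iy)$ is unbounded as $y\to0^+$. \qed

\section*{Appendix}

We compare our notation with that of \cite{FGKST}. Formula \eqref{V} gives the
$\mu$-column of Tables E1--E6 there, and our $A_{mn}$ are the groups of Table 1.

\subsection*{Multipliers}
The integers $k,\ell,r,s$ in \cite[Theorem 1.1]{FGKST} are given by
$(k,\ell)=\bu_{mn}\gamma-\bu_{mn}$ and $(r,s)=\bv_n\gamma-\bv_n$. So
$(-1)^{K+L}=(-1)^{k+\ell+r+s}$. The last factor of \eqref{chi} equals
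\[
e\Big(-\frac{\lambda^2ab}2\Big)\quad\text{if }\beta=0,\qquad
e\Big(-\frac{\lambda^2ab}2+\frac{\lambda(a-1)}2+\frac{c(2-d)}8\Big)
\quad\text{if }\beta=\tfrac12,
\]
where the second formula uses $ad-bc=1$ and $\lambda bc\in2\Z$. This is the number
called $\varepsilon^{(m)}_\gamma$ there; for $m=1$, note that $8\mid c(d-1)$.

\subsection*{Quantum sets}
Let $S$ be the set of reduced fractions $h/k$ with $h$ odd. Let $S'$, $S_{ev}$ and
$S_{od}$ be its subsets with $3\nmid h$, with $k$ even and with $k$ odd. The sets
$S_{mn}$ are as follows.
\[
\begin{array}{|c|l|}\hline
S_{mn}&mn\\ \hline
S&11,17,21,27,41,45,47\\
S_{ev}&12,18,22,28,42,52\\
S_{od}&14,15,24,26\\
S'&13,23,31,34,35,36,43,53,61,63,64,65,66\\
S'\cap S_{ev}&32,33,62\\
S'\cap S_{od}&37,68\\
S'\cup S_{od}&44\\
S'\cup S_{ev}&46,48,51,55,56,57,58\\ \hline
\end{array}
\]
Let $\ba=(s,t)$ be one of the vectors $\bu_{mn}$, $\bv_n$. The condition
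$sh+tk\notin\Z$ holds on all of $S$, with the following exceptions. If $t=0$ and
$s$ has denominator $3$, it defines $S'$. If $t=\pm\frac12$ and $s$ has denominator
$1$, $2$, $3$ or $6$, it defines $S_{od}$, $S_{ev}$, $S'\cup S_{od}$ or
$S'\cup S_{ev}$, respectively. Taking $\ba=\bu_{m1}=(\alpha,\beta)$ gives
\[
Q_1=Q_2=Q_4=S,\qquad Q_3=S'\cup S_{od},\qquad Q_5=S'\cup S_{ev},\qquad Q_6=S',
\]
so $S_{mn}\subseteq Q_m$ in every case.

The same list accounts for the infinite products which are set to zero in
\cite[Lemmas 4.4 and 4.5]{FGKST}. Their numerators contain $(q;q)_\infty$. Their
denominators consist of factors $1-e(\pm\ba_\tau)q^j$ with
$\ba\in\{\bv_1,\bu_{m1},\bv_n,\bu_{mn}\}$, and such a factor can vanish at $h/k$
only if $sh+tk\in\Z$. By the list, this does not happen on $S_{mn}$, except when
$(m,n)=(5,3)$ and $k$ is even. The value \eqref{value} is assigned in \cite{FGKST}
at those points too, and Theorem \ref{quantum} includes them.

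\end{document}
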